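\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TP}{\mathcal{T}_P^L}

\begin{document}

\title{The Rate Penalty and Error Exponent of Constant Subblock-Composition Codes at Every Subblock Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver powered by the signal it decodes can be protected from outage by giving every length-$L$ subblock of every codeword the same composition. Tandon, Motani, and Varshney bounded the resulting losses in rate and in error exponent by a channel-independent term of order $(\log L)/L$. We determine the rate loss within a universal constant factor for every discrete memoryless channel, every composition, and every $L$. The answer is a log-determinant program in two covariance matrices, and its additive error is of the smallest order possible for a formula in these matrices. The result holds for all R\'enyi orders in $[1,2]$, and we show that these orders give exactly the loss in the random coding exponent. It sharpens the spectral upper bounds of Han and Niles-Weed for permutation mixtures and supplies a matching lower bound. For a fixed channel we also find the capacity, and the reliability function above the critical rate, up to $o(1/L)$. A logarithmic factor is present only when the inputs split into groups with disjoint outputs.
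\end{abstract}

\section{Introduction}

When one signal delivers both information and energy, the two uses compete~\cite{Var08}. A receiver with a small battery needs the energy to arrive steadily, so a constraint on whole codewords does not suffice. For this setting Tandon, Motani, and Varshney~\cite{TMV} introduced \emph{constant subblock-composition codes} (CSCCs), in which all subblocks of length $L$ have one composition $P$. Their central comparison is with constant composition codes (CCCs), which fix only the composition of the whole codeword. They proved that
\begin{equation}
0\le C_{CCC}(P)-C^L_{CSCC}(P)\le r(L,P),
\label{eq:TMV}
\end{equation}
where $r(L,P)$ is of order $(\log L)/L$ and does not depend on the channel. They also proved that CSCCs attain the CCC random coding exponent evaluated at rate $R+r(L,P)$.

The upper bound in \eqref{eq:TMV} is exact for a noiseless channel, and the lower bound is exact for a useless one. We ask where an arbitrary channel lies between these extremes. Because $L$ is dictated by the battery, we want an answer that does not require $L$ to be large compared with the alphabet size or the inverse noise level.

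\subsection{Our Contribution}

We define a quantity $\Psi$ by a concave program whose size is that of the input alphabet (Sec.~\ref{sec:proxy}). The rate loss per subblock lies between two universal multiples of $\Psi$, with no hypothesis on the channel, the composition, or $L$ (Theorem~\ref{th:main}, Sec.~\ref{sec:all}). It differs from $\Psi$ by $O(\sum_j\lambda_j^2)$, where the $\lambda_j$ are the squared canonical correlations between channel input and output. This is our main result.

For a fixed channel we compute the loss per subblock up to $o(1)$ (Theorem~\ref{th:limit}, Sec.~\ref{sec:limit}), and we apply this to the capacity under an energy constraint (Sec.~\ref{sec:energy}).

We express the CSCC random coding exponent exactly through R\'enyi versions of the rate loss. This yields the reliability function above the critical rate up to $o(1/L)$ (Theorem~\ref{th:exp}, Sec.~\ref{sec:exp}). Examples are given in Sec.~\ref{sec:examples}.

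\subsection{Related Work}

The bound \eqref{eq:TMV} was refined in \cite{TMV} for three binary-input channels, by way of Mrs.\ Gerber's Lemma and its extensions. The refined bounds are still of order $(\log L)/L$. Subblock-constrained codes with a prescribed minimum distance were studied in \cite{TKM,KTM}.

The strongest earlier bounds were obtained in another language. The loss per subblock is the divergence between a \emph{permutation mixture} and the i.i.d.\ law with the same marginals. Write $\Delta_1$ for this divergence and $\Delta_2\ge\Delta_1$ for its R\'enyi version of order two. Tang and Polyanskiy~\cite{TP} showed that $\Delta_1$ is bounded in $L$ for strictly positive channels. Han and Niles-Weed~\cite{HN1} wrote $e^{\Delta_2}$ as a permanent and proved
\begin{equation}
\Delta_2\le\sum_j\log\frac1{1-\lambda_j}.
\label{eq:HN}
\end{equation}
In \cite{HN2} they proved
\[
e^{\Delta_2}-1\le\min\Big\{24\Big(\prod_j\frac1{1-\lambda_j}-1-\sum_j\lambda_j\Big),\ \sum_{k=2}^L\Big(64e^4\sum_j\lambda_j^2\Big)^{k/2}\Big\},
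\]
which gives $\Delta_2=O(\sum_j\lambda_j^2)$ when that sum is below a small constant. Liang and Han~\cite{LH} bounded the worst case over a family of distributions in terms of the geometry of the family. Theorem~\ref{th:main} improves \eqref{eq:HN} in three ways. It halves the coefficient of the logarithm as $\lambda_j\to1$, it charges $O(\lambda_j^2)$ for each small eigenvalue however many there are, and it saturates at the correct level when $L$ is finite. It also gives a matching lower bound on $\Delta_1$ for each individual channel and length.

The limit $\Delta_2\to-\frac12\sum_j\log(1-\lambda_j^2)$, for a fixed channel with all $\lambda_j<1$, is due to McCullagh~\cite{McC}; see also \cite{LH}. Theorem~\ref{th:limit} extends it to all orders $\alpha\ge1$ and all channels by a local limit argument. Local limit theorems for noisy compositions also appear in \cite{Feng}, and the special role of sum channels for constant composition codes was observed in \cite{SMG}.

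Our upper bound starts from the complex Gaussian formula for a positive semidefinite permanent, as do \cite{AGOS,HN1}. Convex programs that approximate such permanents within a factor exponential in the matrix size are given in \cite{AGOS,AE}. The tilted channel of Sec.~\ref{sec:exp} is classical; see \cite[Lemma~2]{TMV} and, for its use in Gallager's bound following Augustin, \cite{Nak}.

\section{System Model}

Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X$ and $\mathcal Y$. Logarithms are natural. Let $P$ be a composition of length $L\ge2$ with type class $\TP$. A CSCC is a code whose codewords are concatenations of elements of $\TP$. Once $P$ is chosen we discard the unused inputs and the unreachable outputs, and let $d$ be the number of remaining inputs. Put $Q=PW$ and
\[
r(L,P)=H(P)-\tfrac1L\log|\TP|.
\]

Let $X_1^L$ be uniform on $\TP$, and let $Y_1^L$ be the channel output. By \cite[Thm.~1]{TMV}, the CSCC capacity is $C^L_{CSCC}(P)=I(X_1^L;Y_1^L)/L$. The CCC capacity is $C_{CCC}(P)=I(P,W)$. For $\alpha>1$ define
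\[
\Delta_\alpha=\Delta_\alpha(L,P,W)=\frac1{\alpha-1}\log\sum_{y_1^L}P_{Y_1^L}(y_1^L)^\alpha\,Q^L(y_1^L)^{1-\alpha},
\]
and let $\Delta_1=D(P_{Y_1^L}\|Q^L)$. Each pair $(X_j,Y_j)$ has law $P\times W$, so
\begin{equation}
C_{CCC}(P)-C^L_{CSCC}(P)=\frac{LH(Q)-H(Y_1^L)}L=\frac{\Delta_1}L.
\label{eq:penalty}
\end{equation}
The quantity $\Delta_\alpha$ is nondecreasing in $\alpha$. The uniform law on $\TP$ is at most $e^{Lr(L,P)}P^L$ pointwise, so $\Delta_\alpha\le Lr(L,P)$. This recovers \eqref{eq:TMV}.

Let $\pi_y(x)=P(x)W(y|x)/Q(y)$ be the posterior law of an input letter. The prior and the mean posterior covariance matrices of the input indicator vector are
\[
\Sigma=\diag(P)-PP^T,\qquad \Sigma_W=\diag(P)-\sum_yQ(y)\pi_y\pi_y^T .
\]
They satisfy $0\preceq\Sigma_W\preceq\Sigma$. The matrix
\[
\Omega=\diag(P)^{-1/2}\Big(\sum_yQ(y)\pi_y\pi_y^T\Big)\diag(P)^{-1/2}
\]
has eigenvalue $1$ with eigenvector $\sqrt P$. Denote its other eigenvalues by $1\ge\lambda_1\ge\dots\ge\lambda_{d-1}\ge0$, and put
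\[
s=\sum_j\lambda_j^2\le d-1 .
\]

Join two inputs if they can produce a common output. Call the connected components of this graph \emph{classes}, and let $c$ be their number. With $\omega_{xx'}=\sum_yQ(y)\pi_y(x)\pi_y(x')$ we have
\begin{equation}
\theta^T\Sigma_W\theta=\tfrac12\sum_{x,x'}\omega_{xx'}(\theta_x-\theta_{x'})^2,
\label{eq:lap}
\end{equation}
so exactly $c-1$ of the $\lambda_j$ equal $1$. Let $\bar P$ be the law induced by $P$ on the classes. We call $(P,W)$ \emph{connected} if $c=1$.

Finally, let $g_\alpha(\lambda)$ be the R\'enyi divergence of order $\alpha$ of $\mathcal N(0,1-\lambda)$ from $\mathcal N(0,1)$. Thus $g_\alpha(1)=\infty$ and
\[
g_1(\lambda)=\frac12\log\frac1{1-\lambda}-\frac\lambda2,\qquad
g_\alpha(\lambda)=\frac12\log\frac1{1-\lambda}-\frac{\log(1+(\alpha-1)\lambda)}{2(\alpha-1)} .
\]
Note that $g_2(\lambda)=-\frac12\log(1-\lambda^2)$, and that $g_1(\lambda)\le\lambda^2/2$ for $\lambda\le1/2$.

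\section{The Rate Penalty}

\subsection{Motivation and Definition}
\label{sec:proxy}

With i.i.d.\ inputs, the letter counts of a subblock fluctuate with covariance $L\Sigma$. A receiver can estimate them with error covariance $L\Sigma_W$. Fixing the counts should cost about half the log-ratio of the two determinants, except that integer counts cannot be resolved more finely than one unit. We incorporate this limit as a diagonal constraint on a $d\times d$ matrix $K$, and define
\begin{equation}
\Psi=\Psi(L,P,W)=\frac12\max_{K\succeq0,\ K_{xx}\le1\ \forall x}\big\{\log\det(I+L\Sigma K)-L\tr(\Sigma_WK)\big\}.
\label{eq:Psi}
\end{equation}

\begin{proposition}
\label{prop:Psi}
The quantity $\Psi$ has the following properties.
\begin{enumerate}
\item[(a)] $s/4\le\Psi\le\sum_jg_1(\lambda_j)$. The second inequality is an equality if $L\min_xP(x)\ge\lambda_1/(1-\lambda_1)$.
\item[(b)] $\displaystyle\Big|\Psi-\frac12\log\frac{\det(I+L\Sigma)}{\det(I+L\Sigma_W)}\Big|\le\frac d2$.
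\item[(c)] If $d=2$, then $\Psi=\frac12[\log(1+\kappa)-(1-\lambda_1)\kappa]$, where $\kappa=\min\{\lambda_1/(1-\lambda_1),\,4LP(0)P(1)\}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:Psi}.
\end{IEEEproof}

\subsection{Bounds for Every Subblock Length}
\label{sec:all}

\begin{theorem}
\label{th:main}
There is a universal constant $C_0$ such that, for every DMC $W$, every $L\ge2$, and every composition $P$ of length $L$,
\begin{equation}
\max\Big\{\frac s4,\ \Psi-17s\Big\}\le\Delta_1\le\Delta_2\le\Psi+C_0s .
\label{eq:main}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower} for the lower bounds and Appendix~\ref{app:upper} for the upper bound.
\end{IEEEproof}

\begin{corollary}
\label{cor:main}
For every $W$, $L$, $P$, and every $\alpha\in[1,2]$,
\begin{gather}
\Psi/69\le\Delta_\alpha\le(1+4C_0)\Psi,\label{eq:mult}\\
\Delta_\alpha=\frac12\log\frac{\det(I+L\Sigma)}{\det(I+L\Sigma_W)}+O(d),\label{eq:closed}\\
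\Delta_\alpha\le\frac12\sum_j\log\frac1{1-\lambda_j^2}+C_0\sum_j\lambda_j^2,\label{eq:spectral}
\end{gather}
where the constant implied in \eqref{eq:closed} is universal. In particular, $C_{CCC}(P)-C^L_{CSCC}(P)$ is within a universal factor of $\Psi/L$.
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:main}, $\Psi\le\Delta_1+17s\le69\Delta_1$. The remaining claims follow from Proposition~\ref{prop:Psi}(a),(b), the bound $s\le d$, and $g_1\le g_2$.
\end{IEEEproof}

\emph{Remark}: An error of order $s$ is unavoidable for any formula that depends only on $(L,\Sigma,\Sigma_W)$. Take $L=2$ and a uniform binary $P$. The binary symmetric channel (BSC) with $(1-2p_0)^2=\lambda$ and the binary erasure channel (BEC) with erasure probability $1-\lambda$ have the same $\Sigma_W$, and $s=\lambda^2$ for both. Their losses $\Delta_1=I(Y_1;Y_2)$ are $\lambda^2/2+O(\lambda^4)$ and $\lambda^2\log2$, respectively. The factor $1/4$ in \eqref{eq:main} and the factor $1/2$ in \eqref{eq:spectral} are also best possible, as Theorem~\ref{th:limit} shows on letting $\lambda_1\to0$ and $\lambda_1\to1$ with $d=2$.

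\emph{Remark}: The proof of Theorem~\ref{th:main} does not use the finiteness of $\mathcal Y$. With integrals in place of sums, it covers, for instance, any finite constellation on a Gaussian channel.

\subsection{Long Subblocks}
\label{sec:limit}

We allow the composition and the channel to vary with $L$, since both forms are needed later.

\begin{theorem}
\label{th:limit}
Let $L\to\infty$ along any sequence. Let $P_L\to P$, where $P_L$ is a composition of length $L$ with the same support as $P$. Let $W_L\to W$, where $W_L$ has the same zero entries as $W$. Then, uniformly for $\alpha$ in compact subsets of $[1,\infty)$,
\[
\Delta_\alpha(L,P_L,W_L)=L\,r(L,\bar P_L)+\sum_{j:\lambda_j<1}g_\alpha(\lambda_j)+o(1),
\]
where the $\lambda_j$ are those of $(P,W)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:limit}.
\end{IEEEproof}

By \eqref{eq:penalty} and Stirling's formula, the rate penalty for a fixed pair $(P,W)$ is therefore
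\[
\frac1{2L}\Big[(c-1)\log(2\pi L)+\sum_a\log\bar P(a)+\sum_{j:\lambda_j<1}\Big(\log\frac1{1-\lambda_j}-\lambda_j\Big)\Big]+o\Big(\frac1L\Big).
\]
The order $(\log L)/L$ in \eqref{eq:TMV} is attained if and only if $c\ge2$.

\subsection{Capacity under an Energy Constraint}
\label{sec:energy}

Suppose that input $x$ delivers energy $b(x)$, and that the receiver needs $B\le\max_xb(x)$ units per symbol. As in \cite{TMV}, let $C_{CCC}(B)$ be the maximum of $I(P,W)$ over laws with $\E_P[b(X)]\ge B$. Let $C^L_{CSCC}(B)$ be the maximum of $C^L_{CSCC}(P)$ over compositions of length $L$ that meet the same constraint. Here $\mathcal X$ is the full input alphabet.

\begin{corollary}
\label{cor:energy}
For all $L\ge2$,
\[
C_{CCC}(B)-C^L_{CSCC}(B)\ge\frac{C_{CCC}(B)^2}{4L|\mathcal X|}.
\]
If $(P^*,W)$ is connected for some $P^*$ attaining $C_{CCC}(B)$, then the left side is $O(1/L)$.
\end{corollary}
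\begin{IEEEproof}
From $\log u\le u-1$ we get $I(P,W)\le\tr\Omega-1\le\sqrt{|\mathcal X|s}$. Hence \eqref{eq:main} gives
\[
C^L_{CSCC}(P)\le I(P,W)-\frac{I(P,W)^2}{4L|\mathcal X|}.
\]
The right side is increasing in $I(P,W)\in[0,\log|\mathcal X|]$, which proves the first claim.

For the second, round each $LP^*(x)$ down and give the remaining positions to a letter of largest energy in the support of $P^*$. The resulting $P_L$ meets the constraint and is within $O(1/L)$ of $P^*$. For large $L$ it has the same support as $P^*$, so $I(P_L,W)=I(P^*,W)+O(1/L)$. Now apply Theorem~\ref{th:limit}.
\end{IEEEproof}

\section{The Error Exponent}
\label{sec:exp}

The random coding exponent of CCCs is~\cite{CK}
\[
E_r(R,P,W)=\max_{0\le\rho\le1}[E_0(\rho)-\rho R],\qquad E_0(\rho)=\min_V[D(V\|W|P)+\rho I(P,V)],
\]
where $V$ ranges over channels. By strict convexity the minimizer $V_\rho$ is unique. Hence it is continuous in $\rho$, with $V_0=W$.

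Let $P_e(n,R)$ be the least error probability of a CSCC with parameters $(L,P)$, length $n$, and rate at least $R$. The reliability function of CSCCs is $E^L(R)=\limsup-\frac1n\log P_e(n,R)$, where $n\to\infty$ through multiples of $L$. Define
\begin{equation}
E^L_r(R)=\max_{0\le\rho\le1}\Big[E_0(\rho)-\rho\Big(R+\frac{\Delta_{1+\rho}(L,P,V_\rho)}L\Big)\Big].
\label{eq:ErL}
\end{equation}

\begin{theorem}
\label{th:exp}
Let $R>0$.
\begin{enumerate}
\item[(a)] For every $W$, $L$, and $P$, we have $E^L(R)\ge E^L_r(R)$. Equality holds if $\rho=1$ is not a maximizer in \eqref{eq:ErL}.
\item[(b)] Fix $P$ and $W$, and let $R<I(P,W)$. Then $E_0(\rho)-\rho R$ has a unique maximizer $\rho^*$ in $[0,1]$, and $\rho^*>0$. Let $\lambda_j^*$ be the eigenvalues associated with $(P,V_{\rho^*})$. As $L\to\infty$ through lengths for which $P$ is a composition,
\[
E^L_r(R)=E_r\big(R+r(L,\bar P),P,W\big)-\frac{\rho^*}L\sum_{j:\lambda_j^*<1}g_{1+\rho^*}(\lambda_j^*)+o\Big(\frac1L\Big).
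\]
If $\rho^*<1$, that is, if $R$ exceeds the critical rate, then $E^L(R)=E_r^L(R)$ for all large $L$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exp}.
\end{IEEEproof}

Replacing $\Delta_{1+\rho}$ in \eqref{eq:ErL} by its upper bound $Lr(L,P)$ gives the exponent of \cite[Thm.~7]{TMV}. The orders that occur in \eqref{eq:ErL} are exactly those covered by Corollary~\ref{cor:main}. So for every $L$ and every $\rho\in[0,1]$, the rate shift in \eqref{eq:ErL} is within a universal factor of $\Psi(L,P,V_\rho)/L$. For a connected pair, $r(L,\bar P)=0$ and the exponent loss in (b) has order exactly $1/L$.

\section{Examples and Discussion}
\label{sec:examples}

For a connected binary-input channel, Theorem~\ref{th:limit} gives a rate penalty of $g_1(\lambda_1)/L+o(1/L)$. For the three channels treated in \cite{TMV}, the values of $\lambda_1$ are as follows.
\begin{center}
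\begin{tabular}{ll}
\hline
Channel & $\lambda_1$\\ \hline
BSC with crossover probability $p_0$, uniform $P$ & $(1-2p_0)^2$\\
BEC with erasure probability $\epsilon$ & $1-\epsilon$\\
$Z$-channel with $\Pr(1\to0)=p_0$ and $P(1)=\gamma$ & $(1-p_0)(1-\gamma)/(1-\gamma+\gamma p_0)$\\ \hline
\end{tabular}
\end{center}
For the BSC with $p_0=0.1$, the loss per subblock tends to $0.191$ nats. The bound \eqref{eq:HN} gives $1.022$ nats. The bound \eqref{eq:TMV} gives $3.69$ nats at $L=1024$ and grows without limit.

When the noise is weak, \eqref{eq:closed} describes the whole transition between the two regimes. For the BSC with uniform $P$,
\[
\Delta_1=\frac12\log\frac{1+L/2}{1+2Lp_0(1-p_0)}+O(1),
\]
uniformly in $L$ and $p_0$. The loss per subblock grows like $\frac12\log L$ until a typical subblock contains about one error, and then it levels off.

Large alphabets arise when each subblock is a permutation of $L$ distinct letters. Send such subblocks through an erasure channel that delivers each letter with probability $L^{-1/4}$. All $L-1$ eigenvalues then equal $L^{-1/4}$. The bounds \eqref{eq:TMV} and \eqref{eq:HN} on $\Delta_1$ have orders $L$ and $L^{3/4}$, and the bound of \cite{HN2} also has order $L^{3/4}$. Theorem~\ref{th:main} shows that the true order is $L^{1/2}$.

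\section{Reflections}

The cost of fixing the composition of each subblock is governed by how well the receiver could have estimated that composition. Two covariance matrices determine the cost up to a universal factor at every subblock length, and they determine its leading terms exactly as the length grows.

Three questions remain. First, we have not evaluated $C_0$, and our proof would give a large value, so \eqref{eq:TMV} and \eqref{eq:HN} remain useful as numerical upper bounds. Second, at or below the critical rate we determine only the random coding exponent. The reliability function at low rates is unknown for general DMCs even without subblock constraints. Third, subblocks may be allowed any composition that meets the energy requirement~\cite[Sec.~V]{TMV}. The $O(1/L)$ bound of Corollary~\ref{cor:energy} applies to these codes too, but we do not determine the exact coefficient.

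\appendices

\section{Proof of Proposition~\ref{prop:Psi}}
\label{app:Psi}

We first rewrite $\Psi$ with $L\times L$ matrices. This notation is also used in the next two appendices.

Fix $x_1^L\in\TP$. A uniform subblock can be generated as $X_j=x_{\sigma_j}$, where $\sigma$ is a uniform permutation of $\{1,\dots,L\}$. For each output $y$, define a probability vector $w_y\in\mathbb R^L$ by $w_y(i)=W(y|x_i)/(LQ(y))$. Put
\[
A=L\sum_yQ(y)w_yw_y^T,\qquad J=\tfrac1L\one\one^T,\qquad\Pi=I-J,\qquad G=A-J .
\]
Let $U$ be the $L\times d$ matrix with $U_{ix}=1$ if $x_i=x$, and $U_{ix}=0$ otherwise. Then $\tilde U=U(U^TU)^{-1/2}$ has orthonormal columns and $A=\tilde U\Omega\tilde U^T$. Consequently $0\preceq A\preceq I$, $A\one=\one$, and $G\one=0$. The eigenvalues of $G$ are the $\lambda_j$ together with zeros, so $\tr G^2=s$.

We have $U^T\Pi U=L\Sigma$, $U^T(I-A)U=L\Sigma_W$, and $I-A=\Pi(I-G)\Pi$. Passing from $K$ to $UKU^T$ in \eqref{eq:Psi} gives
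\begin{equation}
2\Psi=\max_{K\in\mathcal K}F(K),\qquad F(K)=\log\det(I+\Pi K\Pi)-\tr((I-A)K).
\label{eq:lift}
\end{equation}
Here $\mathcal K$ is the set of $L\times L$ matrices $K\succeq0$ with all $K_{ii}\le1$ and with range contained in that of $U$.

Write $\Pi K\Pi=\sum_j\kappa_jv_jv_j^T$ in an orthonormal basis, and put $\beta_j=v_j^TGv_j\in[0,1]$. Then
\begin{equation}
F(K)=\sum_j\big[\log(1+\kappa_j)-\kappa_j(1-\beta_j)\big].
\label{eq:Fsum}
\end{equation}
The $j$th term is at most $2g_1(\beta_j)$. By Jensen's inequality, $\sum_jh(\beta_j)\le\tr h(G)$ for convex $h$. Therefore
\begin{equation}
F(K)\le2\tr g_1(G)\quad\text{for every }K\succeq0 .
\label{eq:Fupper}
\end{equation}

(a) The upper bound is \eqref{eq:Fupper}. If $\lambda_1<1$, it is attained by $K=G(I-G)^{-1}\preceq\frac{\lambda_1}{1-\lambda_1}\tilde U\tilde U^T$. Since $(\tilde U\tilde U^T)_{ii}=1/(LP(x_i))$, this matrix lies in $\mathcal K$ under the stated condition. For the lower bound, $G\in\mathcal K$ and $F(G)=\sum_j[\log(1+\lambda_j)-\lambda_j+\lambda_j^2]\ge s/2$.

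(b) Let $H_0=I+L\Sigma_W$ and $H_1=I+L\Sigma\succeq H_0$. For $K$ feasible in \eqref{eq:Psi},
\[
\det(I+L\Sigma K)\le\det(I+H_1K)=\det H_1\det(H_1^{-1}+K)\le\frac{\det H_1}{\det H_0}\det(I+H_0K).
\]
Also $\log\det(I+H_0K)\le\tr(H_0K)\le d+L\tr(\Sigma_WK)$. This gives the upper bound on $\Psi$. For the lower bound, $K=H_0^{-1}$ is feasible, and it satisfies $\det(I+L\Sigma K)\ge\det H_1/\det H_0$ and $L\tr(\Sigma_WK)\le d$.

(c) Here $\Sigma$ has rank one and $\Sigma_W=(1-\lambda_1)\Sigma$. The objective depends only on $\kappa=L\tr(\Sigma K)$, which ranges over $[0,4LP(0)P(1)]$. \hfill$\blacksquare$

\section{Proof of the Lower Bounds in Theorem~\ref{th:main}}
\label{app:lower}

By the chain rule,
\begin{equation}
\Delta_1=\sum_{m=1}^{L-1}I(Y_{m+1};Y_1^m).
\label{eq:chain}
\end{equation}
We bound each term with a bilinear test function. Put
\[
a_j=w_{Y_j}-\one/L,\qquad\mu_i=\E[a_1\mid\sigma_1=i],\qquad T_i=\E[a_1a_1^T\mid\sigma_1=i].
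\]
Since $W(y|x_i)=LQ(y)w_y(i)$, the vector $\mu_i$ is the $i$th column of $G$. Hence
\begin{equation}
\sum_i\mu_i=0,\qquad\sum_i\mu_i\mu_i^T=G^2,\qquad\sum_iT_i=L\,\E[a_1a_1^T]=G,\qquad T_i\succeq\mu_i\mu_i^T .
\label{eq:moments}
\end{equation}
For $M\succeq0$ let $\Theta(M)=\sum_i\mu_i^TMT_iM\mu_i$.

\begin{lemma}
\label{lem:step}
Let $1\le m\le L-1$, $t=(m-1)/(L-1)$, and $M\succeq0$. Then
\[
I(Y_{m+1};Y_1^m)\ge\frac m{L(L-1)}\Big[\tr(MG^2)-\frac12\tr\big(GM(G-tG^2)M\big)-\frac{\min\{2t,1\}}6\,\Theta(M)\Big].
\]
\end{lemma}
\begin{IEEEproof}
For $\eta\ge0$ and real $\zeta$,
\[
\eta\log\eta-\eta+1\ge\frac{3(\eta-1)^2}{2(\eta+2)}\ge(\eta-1)\zeta-\frac{\eta+2}6\zeta^2 .
\]
The first inequality is familiar from the proof of Pinsker's inequality, and the second follows by completing the square. Let $p$ be the joint law of $(Y_{m+1},Y_1^m)$, and let $q$ be the product of its two marginals. Taking $\eta=p/q$ shows that every function $\zeta$ satisfies
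\begin{equation}
I(Y_{m+1};Y_1^m)\ge\E_p\zeta-\E_q\zeta-\tfrac13\E_q\zeta^2-\tfrac16\E_p\zeta^2 .
\label{eq:var}
\end{equation}

Choose $\zeta=-a_{m+1}^TMS$, where $S=a_1+\dots+a_m$. Then $\E_q\zeta=0$. By \eqref{eq:moments}, $\E[a_1a_2^T]=-G^2/(L(L-1))$, and so $\E[SS^T]=\frac mL(G-tG^2)$. Writing $N=\tr(GM(G-tG^2)M)\ge0$, we get
\[
\E_p\zeta=\frac m{L(L-1)}\tr(MG^2),\qquad\E_q\zeta^2=\frac m{L^2}N\le\frac m{L(L-1)}N .
\]

Let $t'=(m-1)/(L-2)$, with $t'=0$ if $L=2$. Then $t\le t'\le\min\{2t,1\}$. Given $\sigma_{m+1}=i$, the vectors $a_{m+1}$ and $S$ are independent, and \eqref{eq:moments} gives
\[
\E[SS^T\mid\sigma_{m+1}=i]=\frac m{L-1}\big[G-T_i+t'(2\mu_i\mu_i^T-G^2)\big].
\]
Therefore
\[
\E_p\zeta^2=\frac m{L(L-1)}\Big[\tr\big(GM(G-t'G^2)M\big)+2t'\Theta(M)-\sum_i\tr(T_iMT_iM)\Big].
\]
The first term in the bracket is at most $N$. The last sum is at least $\Theta(M)$, because $T_i\succeq\mu_i\mu_i^T$. Since $2t'-1\le t'$, the bracket is at most $N+t'\Theta(M)$. Substitution in \eqref{eq:var} proves the lemma.
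\end{IEEEproof}

\emph{The bound $\Delta_1\ge s/4$.} Take $M=I$. Since $w_y(i)\le1$,
\[
\Theta(I)=L\,\E\sum_iw_{Y_1}(i)\,(Ga_1)_i^2\le L\,\E|Ga_1|^2=\tr G^3 .
\]
The bracket in Lemma~\ref{lem:step} is thus at least $s/2+(t/2-t/3)\tr G^3\ge s/2$. Now use \eqref{eq:chain} and $\sum_m\frac m{L(L-1)}=\frac12$.

\emph{The bound $\Delta_1\ge\Psi-17s$.} Let $K$ be optimal in \eqref{eq:lift}, and use the notation of \eqref{eq:Fsum}. Let $\mathcal J=\{j:\beta_j>1/2\}$ and $k=|\mathcal J|$. Since $\sum_j\beta_j^2\le s$, we have $k\le4s$, and the terms of \eqref{eq:Fsum} outside $\mathcal J$ total at most $s$.

For $j\in\mathcal J$ put $\kappa_j'=\min\{\kappa_j,1/(1-\beta_j)\}$. The $j$th term of \eqref{eq:Fsum} is at most both $\log(1+\kappa_j)$ and $-\log(1-\beta_j)$, so it is at most $\log(1+\kappa_j')$. With $K'=\sum_{j\in\mathcal J}\kappa_j'v_jv_j^T$ we obtain
\begin{equation}
2\Psi\le\log\det(I+K')+s,\qquad\tr((I-G)K')\le k,\qquad K'\preceq\Pi K\Pi .
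\label{eq:Kprime}
\end{equation}

Let $\delta=1/(L-1)$. As $m$ varies, $\epsilon_m=(L-m)\delta=1-t$ runs through $\delta,2\delta,\dots,1$. We apply Lemma~\ref{lem:step} with
\[
M_m=K'(I+\epsilon_mK')^{-1}\preceq K' .
\]
From $G^2\succeq I-2(I-G)$ and \eqref{eq:Kprime}, $\tr(M_mG^2)\ge\tr M_m-2k$. From $G\preceq I$, $G-tG^2\preceq\epsilon_mI+(I-G)$, and $\epsilon_mM_m^2\preceq M_m$,
\[
\tr\big(GM_m(G-tG^2)M_m\big)\le\tr M_m+\tr((I-G)M_m^2).
\]
Summing over $m$ gives
\begin{equation}
\Delta_1\ge\frac12\sum_m\frac{m\delta}L\tr M_m-k-\frac\delta2\sum_m\tr((I-G)M_m^2)-\frac\delta6\sum_m\Theta(M_m).
\label{eq:three}
\end{equation}
We estimate the three sums by comparison with integrals of decreasing functions of $\epsilon$.

For the first sum, let $\kappa=\kappa_j'$. Then $\kappa\le\tr K\le L$, so $\delta\kappa\le2$. Since $m/L\ge1-\epsilon_m$,
\[
\sum_m\frac{m\delta}L\frac\kappa{1+\epsilon_m\kappa}\ge\int_\delta^{1+\delta}\frac{\kappa\,d\epsilon}{1+\epsilon\kappa}-1=\log\Big(1+\frac\kappa{1+\delta\kappa}\Big)-1\ge\log(1+\kappa)-\log3-1 .
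\]

For the second sum, $\delta\sum_mM_m^2\preceq\int_0^1(K')^2(I+\epsilon K')^{-2}d\epsilon\preceq K'$. Hence $\delta\sum_m\tr((I-G)M_m^2)\le k$.

For the third sum, the Cauchy--Schwarz and Jensen inequalities give
\[
\Theta(M)\le\sum_i\E[a_1^TMa_1\mid\sigma_1=i]\;\mu_i^TM\mu_i\le L\,\E[(a_1^TMa_1)^2].
\]
We have $|K_{ii'}|\le1$, $\Pi a_1=a_1$, and $\|a_1\|_1\le2$, so $a_1^TM_ma_1\le a_1^TKa_1\le4$. Also $a_1^TM_ma_1\le\xi/\epsilon_m$, where $\xi=\sum_{j\in\mathcal J}(v_j^Ta_1)^2$. Thus
\[
\delta\sum_m\Theta(M_m)\le L\,\E\int_0^\infty\min\{4,\xi/\epsilon\}^2d\epsilon=8L\,\E\xi=8\sum_{j\in\mathcal J}\beta_j\le8k .
\]

Inserting these estimates in \eqref{eq:three} and using \eqref{eq:Kprime},
\[
\Delta_1\ge\frac12\log\det(I+K')-k\Big(\frac{1+\log3}2+1+\frac12+\frac43\Big)\ge\Psi-\frac s2-4k\ge\Psi-17s .
\]
\hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorem~\ref{th:main}}
\label{app:upper}

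We use four standard facts. In (F2) and (F3), $\gamma$ is a standard real Gaussian vector.
\begin{enumerate}
\item[(F1)] If $z$ is a circularly symmetric complex Gaussian vector with covariance $A$, then $\per A_{S,T}=\E[\prod_{i\in S}z_i\prod_{j\in T}\bar z_j]$ whenever $|S|=|T|$. This is Wick's formula; see \cite{AGOS,HN1}.
\item[(F2)] If $f$ is smooth with $\|\nabla^2f\|_{op}\le1/2$, then $\log\E e^{f(\gamma)}\le\E f(\gamma)+\E|\nabla f(\gamma)|^2$. Indeed, the Gaussian law tilted by $e^f$ has a potential with Hessian at least $I/2$. Its Bakry--\'Emery logarithmic Sobolev inequality~\cite{BGL}, applied to the untilted law, is the stated bound.
\item[(F3)] For such $f$, $\E|\nabla f(\gamma)|^2\le|\E\nabla f(\gamma)|^2+\E\|\nabla^2f(\gamma)\|_F^2$. This is the Gaussian Poincar\'e inequality~\cite{BGL}, applied to each partial derivative.
\item[(F4)] Let unit vectors $\theta_i$ in a Euclidean space $\mathcal E$ and weights $p_i>0$ satisfy $\sum_ip_i\theta_i\theta_i^T=I_{\mathcal E}$. Then $\int_{\mathcal E}\prod_if_i(\theta_i^Ty)^{p_i}dy\le\prod_i(\int_{\mathbb R}f_i)^{p_i}$ for integrable $f_i\ge0$. This is the geometric Brascamp--Lieb inequality~\cite{Ball}.
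\end{enumerate}

\begin{lemma}
\label{lem:per}
There is a universal constant $C_1$ with the following property. Let $A$ be a real symmetric $L\times L$ matrix with $0\preceq A\preceq I$ and $A\one=\one$. Then there is a matrix $K\succeq0$, with all $K_{ii}\le1$ and range contained in that of $A$, such that
\[
L+\log\per A\le\tfrac12\big[\log\det(I+K)-\tr((I-A)K)\big]+C_1\tr A^2 .
\]
\end{lemma}
\begin{IEEEproof}
The letter $C$ denotes universal constants, and we identify $\mathbb C$ with $\mathbb R^2$.

\emph{Step 1: Smoothing the logarithm.} Fix a random variable $\xi\in\mathbb C$ with a smooth radial density supported in $|\xi|\le1/2$. Let
\[
\phi(z)=1+\E\log|z+\xi|^2=1+2\,\E\log\max\{|z|,|\xi|\},\qquad\psi(z)=|z|^2-\phi(z).
\]
The function $\phi$ is smooth, and its derivatives of orders two to four are bounded. It satisfies $\phi(z)\ge1+\log|z|^2$, with equality for $|z|\ge1/2$.

For $|z|\ge1/2$ we have $\psi(z)=|z|^2-1-2\log|z|\ge(|z|-1)^2$. For $|z|\le1/2$ we have $\psi(z)\ge\log4-1>1/3$. Hence
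\begin{equation}
\psi(z)\ge\tfrac13(|z|-1)^2\quad\text{for all }z.
\label{eq:psi}
\end{equation}
The Laplacian of $\phi$ is bounded and vanishes for $|z|>1/2$, so it is at most $C\psi$. Also $|\nabla\psi|^2\le C\psi$, because $\psi$ is nonnegative with bounded Hessian. Taylor's formula now shows that, for $u\in\mathbb C$ and a circular Gaussian $v$ with $\E|v|^2=\nu$,
\begin{align}
\E\phi(u+v)&\le|u|^2-(1-C\nu)\psi(u)+C\nu^2,\label{eq:T1}\\
|\E\nabla\phi(u+v)-2u|^2&\le C(\psi(u)+\nu^2).\label{eq:T2}
\end{align}
By (F1), $e^L\per A\le\E\exp\sum_i\phi(z_i)$, where $z$ has covariance $A$.

\emph{Step 2: Removing the small eigenvalues.} Let $\tau\in(0,1)$ be a constant to be chosen. Let $\mathcal E\subset\mathbb R^L$ be spanned by the eigenvectors of $A$ with eigenvalue greater than $\tau$, and let $k=\dim\mathcal E$. Then $1\le k\le\tau^{-2}\tr A^2$. Split $A=A_1+A_0$ according to $\mathcal E$ and $\mathcal E^\perp$. Correspondingly $z=u+v$, where $u$ and $v$ are independent with covariances $A_1$ and $A_0$.

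Fix $u\in\mathcal E+\mathrm i\mathcal E$. Write $v=S\gamma$, where $\gamma$ is standard in $\mathbb R^{2L}$ and $S$ acts as $(A_0/2)^{1/2}$ on the real and imaginary parts. Put $f(\gamma)=\sum_i\phi(u_i+v_i)$. The variances $\nu_i=(A_0)_{ii}$ satisfy $\nu_i\le\tau$ and $\sum_i\nu_i^2\le\tr A^2$.

The Hessian of $f$ has the form $SYS$, where $Y$ is block diagonal and $\|Y\|_{op}\le C$. Thus
\[
\|\nabla^2f\|_{op}\le C\tau,\qquad\|\nabla^2f\|_F^2\le\|YS^2\|_F^2\le C\tr A^2 .
\]
Since $Su=0$, the vector $\E\nabla f$ is the image under $S$ of $(\E\nabla\phi(u_i+v_i)-2u_i)_i$. By \eqref{eq:T2}, $|\E\nabla f|^2\le C\tau\sum_i\psi(u_i)+C\tr A^2$. For small $\tau$, (F2), (F3), and \eqref{eq:T1} give
\[
\log\E e^{f}\le|u|^2-(1-C\tau)\sum_i\psi(u_i)+C\tr A^2 .
\]
The constants so far do not depend on $\tau$. Fix $\tau$ so small that the last coefficient $1-C\tau$ is at least $1/2$ and (F2) applies. From now on $k\le C\tr A^2$.

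The density of $u$ on $\mathcal E+\mathrm i\mathcal E$ is at most $(\pi\tau)^{-k}\exp(-u^*A_1^{-1}u)$, with the inverse taken on $\mathcal E$. On that subspace $A_1^{-1}-I\succeq I-A$. With \eqref{eq:psi} we obtain
\begin{equation}
e^L\per A\le e^{C\tr A^2}\int_{\mathcal E+\mathrm i\mathcal E}\exp\Big(-u^*(I-A)u-\frac16\sum_i(|u_i|-1)^2\Big)du .
\label{eq:top}
\end{equation}

\emph{Step 3: Choosing $K$.} For a diagonal matrix $\Lambda\succeq0$, let $H_\Lambda$ be the compression of $I-A+\Lambda$ to $\mathcal E$. Choose $\Lambda$ to minimize $\tr\Lambda-\log\det H_\Lambda$. This function is lower semicontinuous, finite at $\Lambda=I$, and tends to infinity with $\tr\Lambda$, so a minimizer exists. Put $H=H_\Lambda$, and let $K$ be $H^{-1}$ extended by zero on $\mathcal E^\perp$.

The first-order conditions say that $K_{ii}\le1$, with equality when $\Lambda_{ii}>0$. Consequently
\begin{equation}
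k=\tr((I-A+\Lambda)K)=\tr((I-A)K)+\tr\Lambda .
\label{eq:KKT}
\end{equation}
Also $K=K(I-A+\Lambda)K\succeq K\Lambda K$, so $K_{ii}\ge\Lambda_{ii}K_{ii}^2$ and hence $\Lambda_{ii}\le1$. Using $(|u_i|-1)^2\ge|u_i|^2/2-1$ and $\tr\Lambda\le k$, we find
\[
\frac1{12}\sum_i(|u_i|-1)^2\ge\frac1{24}u^*\Lambda u-\frac k{12}.
\]
The integrand in \eqref{eq:top} is therefore at most $e^{k/12}\Phi(u)$, where
\[
\Phi(u)=\exp\Big(-\frac1{24}u^*Hu-\frac1{12}\sum_i(|u_i|-1)^2\Big).
\]

\emph{Step 4: Integrating out the imaginary part.} Keeping only the quadratic form in $\Phi$ would give a factor $(\det H)^{-1}$. We use the second term to reduce this to $(\det H)^{-1/2}$.

Project the $i$th coordinate vector onto $\mathcal E$, and write the projection as $\sqrt{p_i}\,\theta_i$ with $\theta_i$ a unit vector. Then $\sum_ip_i\theta_i\theta_i^T=I_{\mathcal E}$ and $\sum_ip_i=k$. Below we keep only indices with $p_i>0$; dropping the others from $\Phi$ can only increase it. For $u=x+\mathrm iy$ put
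\[
\Xi(u)=\prod_i\big(|y_i|/|u_i|\big)^{p_i}.
\]
The mean of $\log|\sin\vartheta|$ over a period is $-\log2$. By Jensen's inequality, for almost every $u$ the mean of $\Xi(e^{\mathrm i\vartheta}u)$ over $\vartheta$ is at least $2^{-k}$. Both $\Phi$ and Lebesgue measure are invariant under $u\mapsto e^{\mathrm i\vartheta}u$. Hence $\int\Phi\le2^k\int\Phi\,\Xi$.

Fix $x$. Since $u^*Hu\ge x^THx$ and $y_i=\sqrt{p_i}\,\theta_i^Ty$, we have $\Phi\,\Xi\le e^{-x^THx/24}\prod_if_i(\theta_i^Ty)^{p_i}$, where
\[
f_i(t)=\frac{\sqrt{p_i}\,|t|}\varrho\exp\Big(-\frac{(\varrho-1)^2}{12p_i}\Big),\qquad\varrho=\sqrt{x_i^2+p_it^2}.
\]
Changing the variable from $t$ to $\varrho$ gives
\[
\int_{\mathbb R}f_i=\frac2{\sqrt{p_i}}\int_{|x_i|}^\infty e^{-(\varrho-1)^2/(12p_i)}d\varrho\le2\sqrt{12\pi}.
\]
We integrate over $y$ using (F4), and then over $x$:
\[
\int\Phi\le\big(4\sqrt{12\pi}\big)^k(24\pi)^{k/2}(\det H)^{-1/2}\le e^{Ck}\det(I+K)^{1/2}.
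\]
By \eqref{eq:KKT}, $\tr((I-A)K)\le k\le C\tr A^2$. Together with \eqref{eq:top}, this proves the lemma.
\end{IEEEproof}

We now prove the upper bound, with $A$ and $G$ as in Appendix~\ref{app:Psi}. The likelihood ratio of $P_{Y_1^L}$ to $Q^L$ is $\frac1{L!}\sum_\sigma\prod_jLw_{y_j}(\sigma_j)$. Taking its second moment gives the identity of \cite[Lemma~5.1]{HN1},
\[
e^{\Delta_2}=\frac{L^L}{L!}\per A .
\]
Let $K$ be given by Lemma~\ref{lem:per}; it lies in $\mathcal K$. Fischer's determinant inequality gives
\[
\det(I+K)\le\det(I+\Pi K\Pi)\,(1+\one^TK\one/L)\le(1+L)\det(I+\Pi K\Pi).
\]
Stirling's bound gives $L^L/L!\le e^L/\sqrt{1+L}$. Therefore
\begin{equation}
\log\Big(\frac{L^L}{L!}\per A\Big)\le\frac12F(K)+C_1(1+\tr G^2).
\label{eq:perbound}
\end{equation}
If $s\ge1/4$, this yields $\Delta_2\le\Psi+5C_1s$. If $s=0$, then $A=J$ and $\Delta_2=0$.

Suppose that $0<s<1/4$. Expanding the permanent of a sum gives
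\[
\varphi(t):=\frac{L^L}{L!}\per(J+tG)=1+\sum_{m=1}^Lt^m\,\frac{L^m(L-m)!}{L!}\sum_{|S|=|T|=m}\per G_{S,T}.
\]
By (F1), the inner sum equals $\E|\sum_{|S|=m}\prod_{i\in S}z_i|^2\ge0$, where $z$ has covariance $G$. For $m=1$ it equals $\one^TG\one=0$.

Take $t=1/(2\sqrt s)>1$, so that $0\preceq tG\preceq I/2$ and $\tr(tG)^2=1/4$. The derivations of \eqref{eq:Fupper} and \eqref{eq:perbound} apply to $J+tG$ in place of $A$, since they do not require nonnegative entries. They give $\log\varphi(t)\le\frac18+\frac54C_1$. As $\varphi-1$ has nonnegative coefficients and no term of degree below two,
\[
\Delta_2\le\varphi(1)-1\le t^{-2}\varphi(t)\le4e^{1/8+5C_1/4}\,s .
\]
Since $\Psi\ge0$, the proof is complete. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:limit}}
\label{app:limit}

We suppress the subscript $L$ on $P_L$ and $W_L$.

The output determines the class of each input letter. Under $P_{Y_1^L}$ the sequence of classes is uniform on $\mathcal T_{\bar P}^L$. Under $Q^L$ it is i.i.d.\ with law $\bar P$. On $\mathcal T_{\bar P}^L$ the ratio of these two laws is the constant $e^{Lr(L,\bar P)}$. Given the sequence of classes, both output laws factor over the classes. Hence
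\[
\Delta_\alpha(L,P,W)=Lr(L,\bar P)+\sum_a\Delta_\alpha(L\bar P(a),P_a,W_a),
\]
where $P_a$ is $P$ conditioned on class $a$ and $W_a$ is the restricted channel. The matrix $\Omega$ is block diagonal over the classes, and a class with one letter contributes zero. It thus suffices to treat a connected pair with $d\ge2$.

Let the pairs $(X_j,Y_j)$ now be i.i.d.\ with law $P\times W$, and let $N$ be the vector of input letter counts. By Bayes' rule, the likelihood ratio in the definition of $\Delta_\alpha$ is
\[
\ell(y_1^L)=\frac{\Pr[N=LP\mid Y_1^L=y_1^L]}{\Pr[N=LP]}\le(L+1)^d .
\]
Single out one input letter, and let a prime denote deletion of its coordinate. By \eqref{eq:lap}, $\Sigma_W'$ is positive definite. The eigenvalues of $(\Sigma')^{-1}\Sigma_W'$ are the numbers $1-\lambda_j$. Since $\det\Sigma'=\prod_xP(x)$, Stirling's formula gives
\[
(2\pi L)^{(d-1)/2}\Pr[N=LP]=(\det\Sigma')^{-1/2}+o(1).
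\]

For $\theta\in\mathbb R^{d-1}$, extended by zero in the deleted coordinate, let $\chi_y(\theta)=\sum_x\pi_y(x)e^{\mathrm i\theta_x}$. Fourier inversion gives
\begin{equation}
(2\pi L)^{\frac{d-1}2}\Pr[N=LP\mid y_1^L]=(2\pi)^{-\frac{d-1}2}\int_{\|\theta\|_\infty\le\pi\sqrt L}e^{-\mathrm i\sqrt L\,\theta^TP'}\prod_j\chi_{y_j}(\theta/\sqrt L)\,d\theta .
\label{eq:fourier}
\end{equation}
Let $\mathcal G$ be the event that each output $y$ occurs at least $LQ(y)/2$ times. Its complement has exponentially small probability. We have
\[
|\chi_y(\theta)|^2=1-\sum_{x,x'}\pi_y(x)\pi_y(x')\big(1-\cos(\theta_x-\theta_{x'})\big).
\]
So on $\mathcal G$, for $\|\theta\|_\infty\le\pi$,
\[
\prod_j|\chi_{y_j}(\theta)|\le\exp\Big(-\frac L4\sum_{x,x'}\omega_{xx'}\big(1-\cos(\theta_x-\theta_{x'})\big)\Big)\le e^{-\eta L|\theta|^2}.
\]
Here $\eta>0$ can be taken independent of large $L$, because the limiting graph is connected. Thus $\ell$ is bounded on $\mathcal G$, uniformly in large $L$.

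Put $Z=L^{-1/2}\sum_j(\pi_{y_j}'-P')$. Consider any sequence of output words whose compositions tend to $Q$. By Taylor expansion, for each fixed $\theta$ the integrand in \eqref{eq:fourier} differs from $\exp(\mathrm i\theta^TZ-\frac12\theta^T\Sigma_W'\theta)$ by $o(1)$. Dominated convergence and the law of large numbers show that
\[
\ell-\Big(\frac{\det\Sigma'}{\det\Sigma_W'}\Big)^{1/2}\exp\Big(-\frac12Z^T(\Sigma_W')^{-1}Z\Big)\to0\quad\text{in probability}.
\]
By the central limit theorem, $Z$ converges in law to $\mathcal N(0,\Sigma'-\Sigma_W')$. Hence $\ell$ converges in law to
\[
\ell_\infty=\prod_j(1-\lambda_j)^{-1/2}\exp\Big(-\frac{\lambda_j\gamma_j^2}{2(1-\lambda_j)}\Big),
\]
where the $\gamma_j$ are independent standard Gaussians. This is the likelihood ratio of $\prod_j\mathcal N(0,1-\lambda_j)$ to the standard Gaussian law.

The ratio $\ell$ is bounded on $\mathcal G$ and polynomially bounded elsewhere. So $\E\ell^\alpha$ and $\E[\ell\log\ell]$ converge to the corresponding expectations for $\ell_\infty$, and $\Delta_\alpha\to\sum_jg_\alpha(\lambda_j)$. The convergence is locally uniform in $\alpha$, since $\Delta_\alpha$ is monotone in $\alpha$ and the limit is continuous. \hfill$\blacksquare$

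\section{Proof of Theorem~\ref{th:exp}}
\label{app:exp}

We first recall the form of $V_\rho$ for $\rho>0$. We have $I(P,V)=\min_qD(V\|q|P)$, with the minimum at $q=PV$. Minimizing over $V$ first gives
\[
E_0(\rho)=\min_q\Big[-(1+\rho)\sum_xP(x)\log Z_x\Big],\qquad Z_x=\sum_yW(y|x)^{\frac1{1+\rho}}q(y)^{\frac\rho{1+\rho}}.
\]
For the optimal $q$ it also gives
\begin{equation}
V_\rho(y|x)=W(y|x)^{\frac1{1+\rho}}q(y)^{\frac\rho{1+\rho}}/Z_x,\qquad q=PV_\rho .
\label{eq:tilt}
\end{equation}
The optimal $q$ is positive. Otherwise, moving mass $\epsilon$ to an output with $q(y)=0$ would raise some $Z_x$ by an amount of order $\epsilon^{\rho/(1+\rho)}$, while lowering the others by $O(\epsilon)$. So $V_\rho$ has the same zero entries, and the same classes, as $W$.

(a) A CSCC is an ordinary code for the DMC $W^L$ with input alphabet $\TP$. Gallager's function of this channel, per channel symbol and for uniform inputs, is
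\[
E_0^L(\rho)=-\frac1L\log\sum_{y_1^L}\Big(\frac1{|\TP|}\sum_{x_1^L\in\TP}W^L(y_1^L|x_1^L)^{\frac1{1+\rho}}\Big)^{1+\rho}.
\]
The uniform input is optimal for every $\rho\ge0$. Indeed, the outer sum is convex in the input law and invariant under coordinate permutations, which act transitively on $\TP$.

By \eqref{eq:tilt}, every $x_1^L\in\TP$ satisfies
\[
W^L(y_1^L|x_1^L)^{\frac1{1+\rho}}=e^{-\frac{LE_0(\rho)}{1+\rho}}\;V_\rho^L(y_1^L|x_1^L)\;q^L(y_1^L)^{-\frac\rho{1+\rho}} .
\]
Substitution gives the identity
\[
E_0^L(\rho)=E_0(\rho)-\frac\rho L\,\Delta_{1+\rho}(L,P,V_\rho).
\]
The random coding and sphere packing bounds \cite[Thms.~5.6.2 and 5.8.1]{Gal} state that
\[
\max_{0\le\rho\le1}[E_0^L(\rho)-\rho R]\le E^L(R)\le\lim_{R'\uparrow R}\ \sup_{\rho\ge0}\,[E_0^L(\rho)-\rho R'].
\]
The left side is $E^L_r(R)$. The function $E_0^L$ is concave \cite[Thm.~5.6.3]{Gal}. If $\rho=1$ is not a maximizer at $R$, it is not a maximizer at nearby rates $R'$ either. The supremum is then attained in $[0,1]$, and the two sides agree.

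(b) We have $E_0(\rho)/\rho\ge I(P,V_\rho)\to I(P,W)>R$ as $\rho\to0$, so $0$ is not a maximizer.

Suppose there were two maximizers. The concave function $E_0$ would then be affine with slope $R$ on an interval. Let $V$ be the minimizer at an interior point of that interval. The affine function $D(V\|W|P)+\rho I(P,V)$ lies above $E_0$ and touches it at this point. Hence $V_\rho=V$ on the whole interval, and $I(P,V)=R$. By \eqref{eq:tilt}, on the support of $W$ the quantity $(V/W)(V/q)^\rho$ depends only on $x$, for each such $\rho$. Comparing two values of $\rho$ shows that $V/q$, and then $V/W$, depends only on $x$. Thus $V=W$, which contradicts $R<I(P,W)$.

Now put
\[
\Gamma_L(\rho)=\Delta_{1+\rho}(L,P,V_\rho)-Lr(L,\bar P),\qquad\Gamma(\rho)=\sum_{j:\lambda_j(V_\rho)<1}g_{1+\rho}(\lambda_j(V_\rho)),
\]
where $\lambda_j(V_\rho)$ are the eigenvalues for $(P,V_\rho)$. By Theorem~\ref{th:limit}, $\Gamma_L(\rho_L)\to\Gamma(\rho)$ whenever $\rho_L\to\rho$ in $[0,1]$. In particular, $\Gamma_L$ is uniformly bounded for large $L$.

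Let $\rho_L$ be a maximizer in \eqref{eq:ErL}. Let $\rho_L'$ maximize $E_0(\rho)-\rho(R+r(L,\bar P))$ over $[0,1]$. Both objectives converge uniformly to $E_0(\rho)-\rho R$, so $\rho_L\to\rho^*$ and $\rho_L'\to\rho^*$. Evaluating each objective at the maximizer of the other gives
\[
\rho_L\Gamma_L(\rho_L)\le L\big[E_r(R+r(L,\bar P),P,W)-E^L_r(R)\big]\le\rho_L'\Gamma_L(\rho_L').
\]
Both outer terms tend to $\rho^*\Gamma(\rho^*)$, which proves the expansion. If $\rho^*<1$, then every maximizer $\rho_L$ is less than $1$ for large $L$, and part (a) gives $E^L(R)=E^L_r(R)$. \hfill$\blacksquare$

\end{document}
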